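\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\stackrel{\mathcal{D}}{\longrightarrow}}

\begin{document}

\title{\bf A short proof of the central limit theorem for random measures
in geometric probability}
\author{Claude}
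\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\nu_n=\sum_i\xi_i$ be a random measure built from $n$ independent marked
points of $\R^d$, where the finite measure $\xi_i$ depends on the rescaled
configuration around the $i$th point. Penrose showed, under stabilization and
$p$th moment conditions, that $\nu_n$ has Gaussian fluctuations with an
explicit covariance. We give a short elementary proof of this theorem and of
its Poisson counterpart. One covariance formula identifies the limit and also
reduces the Poisson case to Lyapunov's theorem. The case of a fixed sample size
follows by conditioning on an event of positive probability. The proof works
for every $p>2$, with power-law stabilization of any order above $2dp/(p-2)$
in place of $d(150+6/p)$.
\end{abstract}

\section{Introduction}

Many random measures in geometric probability are sums of contributions from
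the points of a Poisson or binomial point process. They are said to
\emph{stabilize} if each contribution is determined by the points within some
random finite distance. Baryshnikov and Yukich \cite{BY} found Gaussian limits
for exponentially stabilizing point measures. The main theorems of Penrose
\cite{P} (see also \cite{P07}) give such limits, with explicit covariances,
for marked points, spread-out contributions, discontinuous test functions and
power-law tails, without assuming translation invariance. Our purpose is to
prove these theorems more simply.

The proof in \cite{P} has three stages. First the Poisson variance is computed
by the objective method. Next, asymptotic normality is taken from Penrose and
Yukich \cite{PY5}, where it rests on Stein's method for dependency graphs.
Lastly the result is de-Poissonized in the manner of \cite{KL,PY1}, by showing
that the increments caused by successive sample points are asymptotically
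uncorrelated. This requires a coupling of binomial processes with a pair of
homogeneous Poisson processes, a weak limit for an eleven-dimensional vector,
and the limits of nine cross-moments.

Later work by the Malliavin--Stein method gives rates of normal approximation,
for Poisson input in \cite{T,TY} and also for binomial input in \cite{LSY},
the latter under exponential stabilization and moments of order above four.
Those bounds do not identify the limiting covariance. The most elementary
approach known to us is that of Trinh \cite{Tr}, who approximates a Poisson
functional by a sum over independent blocks, controls the error by the
Poincar\'e inequality, and applies Lyapunov's theorem. He assumes translation
invariance and stabilization of the add-one cost, neither of which is available
here, and he de-Poissonizes by the method just described
\cite[Section 2.5]{Pbook}.

We keep the first stage, in the form of a covariance formula for two sums
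(Lemma \ref{cov}), and make it do nearly all the work of the other two. It is
used three times. It gives the limiting variance. It gives the covariance with
the number $N$ of Poisson points, whose square is the correction in the binomial
variance. And it shows that we may discard the contributions that are large, or
that depend on points outside their own block. What remains is a sum of
independent variables, and we obtain a central limit theorem \emph{jointly with
$N$}.

To pass to a sample of size $n$, we subtract the regression on $N$ and condition
on $|N-n|\le\eps\sqrt n$. This does not alter the law of the binomial sum, nor
the limit law of the Poisson sum. On the other hand it puts the two sums within
$O(\eps\sqrt n)$ of each other, just by the triangle inequality. Thus no
decorrelation of increments is needed, and no local limit is ever computed for
a binomial process.

Several ingredients are not new. The coupling in Section \ref{secobj} is a form
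of the one in \cite{PY4,P}, and the two H\"older estimates, in Lemmas \ref{cov}
and \ref{incr}, are shortened versions of Lemmas 5.2 and 6.2 of \cite{P}.
Blocking is classical, and is used in this subject in \cite{Tr}. Deducing a
conditional limit law from a joint one goes back at least to Steck \cite{St};
see Sweeting \cite{Sw} for the role of equicontinuity, and Nerman \cite{Ne} and
Janson \cite{J} for that of monotonicity. Lemma \ref{cond} is an elementary
instance of the equicontinuity principle. Everything is proved below, apart from
textbook facts on weak convergence \cite{Bill}, Lyapunov's theorem and the Mecke
formula.

\section{Notation and results}
\label{secres}

The setting is that of \cite{P}. Marks lie in a probability space
$(\MM,\mu_\MM)$, and $T,T'$ denote marks with law $\mu_\MM$, independent of each
other and of everything else. Translations and dilations of a set
$\X\subset\R^d\times\MM$ leave its marks unchanged. We write $\X\cap B$ for
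$\X\cap(B\times\MM)$ and $\X^{x,t}$ for $\X\cup\{(x,t)\}$. The closed ball of
radius $r$ about the origin is $B_r$, and $\langle f,\mu\rangle:=\int f\,d\mu$.

For each finite $\X\subset\R^d\times\MM$ and each $(x,t)\in\X$ we are given a
finite Borel measure $\xi(x,t;\X,\cdot)$ on $\R^d$, depending measurably on
$(x,t,\X)$. If $(x,t)\notin\X$, it is understood to be added to $\X$. The same
measure as seen from $x$ is
\[
\xi^{x,t}(\X,A):=\xi(x,t;x+\X,x+A),
\]
and $\xi$ is \emph{translation invariant} if $\xi^{x,t}$ does not depend on $x$.

\begin{defn}
\label{rad}
For locally finite $\X\subset\R^d\times\MM$ and Borel $A\subset\R^d$, the radius
of stabilization $R(x,t;\X,A)$ is the least integer $r\ge0$ (or $\infty$ if
there is none) such that
\[
\xi^{x,t}((\X\cap B_r)\cup\Y,\cdot)=\xi^{x,t}(\X\cap B_r,\cdot)
\quad\mbox{for all finite }\Y\subset(A\setminus B_r)\times\MM .
\]
We omit $A$ when $A=\R^d$. If $\X$ is infinite and $R(x,t;\X)=r<\infty$, then
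$\xi^{x,t}(\X,\cdot)$ means $\xi^{x,t}(\X\cap B_r,\cdot)$.
\end{defn}

We follow \cite{P} in treating these radii as measurable functions of $(x,t,\X)$.

Let $\ka$ be a bounded probability density on $\R^d$, with support $S$; we take
$\ka$ to vanish off $S$. Let $U_i=(X_i,T_i)$, $i\ge1$, be independent with law
$\ka\times\mu_\MM$, and put $\X_m:=\{U_1,\dots,U_m\}$. Let $\Po_\la$ and $\HH_a$
be Poisson processes with intensities $\la\ka(x)\,dx\times\mu_\MM$ and
$a\,dx\times\mu_\MM$. Let $(\Gamma_\la)_{\la\ge1}$ be a nondecreasing family of
Borel sets with union $\Gamma$. For $x\in\Gamma_\la$ define the rescaled measure
and its radius by
\begin{align*}
\xi_\la(x,t;\X,A)&:=\xi^{x,t}\big(\la^{1/d}(\X-x),\la^{1/d}(A-x)\big),\\
\rho_\la(x,t;\X)&:=R\big(x,t;\la^{1/d}(\X-x),\la^{1/d}(S-x)\big),
\end{align*}
and for $x\notin\Gamma_\la$ let both be zero. The random measures of interest are
\[
\mu_\la:=\sum_{(x,t)\in\Po_\la}\xi_\la(x,t;\Po_\la,\cdot),\qquad
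\nu_{\la,m}:=\sum_{(x,t)\in\X_m}\xi_\la(x,t;\X_m,\cdot),
\]
and a bar over either denotes subtraction of its mean.

The space $\F$ of test functions consists of all bounded Borel functions on
$\R^d$ if $\xi(x,t;\X,\cdot)$ is always concentrated at $x$. Otherwise it
consists of those which are continuous Lebesgue-almost everywhere.

We use four conditions. In the last of them, $\A^*$ is the set $\A$ with
independent $\mu_\MM$-distributed marks attached.

\begin{itemize}
\item[(H)] For $\ka$-almost every $x$ and every $z\in\R^d$, almost surely the
radii $R(v,T;\HH_{\ka(x)})$ and $R(v,T;\HH_{\ka(x)}^{z,T'})$ are bounded as $v$
ranges over some (random) neighbourhood of $x$.

\item[(C)] Either $\xi$ is translation invariant, or there is a $K_1$ with the
following property. For each $k\ge1$ and almost all
$(x,t),(x_1,t_1),\dots,(x_k,t_k)$, the map
\[
(v,v_1,\dots,v_k)\mapsto\xi\big(v,t;\{(v_1,t_1),\dots,(v_k,t_k)\},v+A\big)
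\]
is continuous at $(x,x_1,\dots,x_k)$, for $A=\R^d$ and for $A=B_K$, $K>K_1$.

\item[(P)] There is a $C$ such that for all $\la\ge1$, $x,y\in S$ and $s\ge0$,
\begin{gather*}
\E[\xi_\la(x,T;\Po_\la,\R^d)^p]+\E[\xi_\la(x,T;\Po_\la^{y,T'},\R^d)^p]\le C,\\
P[\rho_\la(x,T;\Po_\la)\ge s]\le C(1+s)^{-q}.
\end{gather*}

\item[(B)] There are $C$ and $\eps_0>0$ such that for all $\la\ge1$,
$|m-\la|<\eps_0\la$, $x\in S$, $s\ge0$, and all $\A\subset S$ with at most two
elements,
\begin{gather*}
\E[\xi_\la(x,T;\X_m\cup\A^*,\R^d)^p]\le C,\\
P[\rho_\la(x,T;\X_m\cup\A^*)\ge s]\le C(1+s)^{-q}.
\end{gather*}
\end{itemize}

The limits are expressed through four total masses, which depend on
$x,z\in\R^d$ and $a>0$:
\begin{equation}
\label{zeta}
\begin{aligned}
\zeta_1&:=\xi^{x,T}(\HH_a,\R^d),&
\zeta_2&:=\xi^{x,T}(\HH_a^{z,T'},\R^d),\\
\zeta_3&:=\xi^{x,T'}(\HH_a-z,\R^d),\qquad&
\zeta_4&:=\xi^{x,T'}(\HH_a^{0,T}-z,\R^d).
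\end{aligned}
\end{equation}
Note that $\zeta_3$ has the same law as $\zeta_1$. Put
\begin{align}
V(x,a)&:=\E[\zeta_1^2]+a\int_{\R^d}\big(\E[\zeta_2\zeta_4]-(\E\zeta_1)^2\big)\,dz,
\label{V}\\
\delta(x,a)&:=\E\zeta_1+a\int_{\R^d}(\E\zeta_2-\E\zeta_1)\,dz,
\label{delta}
\end{align}
and for $f,f_1,f_2\in\F$ put
\begin{align*}
\sigma(f_1,f_2)&:=\int_\Gamma f_1(x)f_2(x)V(x,\ka(x))\ka(x)\,dx,\\
\alpha(f)&:=\int_\Gamma f(x)\delta(x,\ka(x))\ka(x)\,dx .
\end{align*}

\begin{theo}
\label{thpo}
Suppose {\rm(H)}, {\rm(C)} and {\rm(P)} hold, with $p>2$ and $q>dp/(p-2)$. Then
the integrals defining $\sigma$ and $\alpha$ converge absolutely, as do those in
\eqref{V} and \eqref{delta} for $a=\ka(x)$ and $\ka$-almost every $x\in\Gamma$.
As $\la\to\infty$,
\[
\la^{-1}\Var\langle f,\mu_\la\rangle\to\sigma(f,f),\qquad f\in\F,
\]
and the field $(\la^{-1/2}\langle f,\bar\mu_\la\rangle)_{f\in\F}$ converges in
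finite-dimensional distributions to the centred Gaussian field with covariance
$\sigma$.
\end{theo}

\begin{theo}
\label{thbi}
Suppose {\rm(H)}, {\rm(C)}, {\rm(P)} and {\rm(B)} hold, with $p>2$ and
$q>2dp/(p-2)$. Let $\la(n)=n+O(n^{1/2})$. Then as $n\to\infty$,
\[
n^{-1}\Var\langle f,\nu_{\la(n),n}\rangle\to\sigma(f,f)-\alpha(f)^2,
\qquad f\in\F,
\]
and the field $(n^{-1/2}\langle f,\bar\nu_{\la(n),n}\rangle)_{f\in\F}$ converges
in finite-dimensional distributions to the centred Gaussian field with
covariance $\sigma(f_1,f_2)-\alpha(f_1)\alpha(f_2)$.
\end{theo}

\noindent{\bf Remarks.}
These theorems contain the central limit theorems of \cite{P}, namely Theorems
2.3 and 2.4 there. Indeed, (H) is the homogeneous stabilization of \cite{P}, and
(C) is the assumption `A4 or A5'. The remaining hypotheses in \cite{P} are A6 or
A7 in the Poisson case, and A$6'$ or A$7'$ in the binomial case. They give (P),
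respectively (P) and (B), either for some $p>2$ and every $q$, or for some $p>3$
and $q>d(150+6/p)$. In the second case $q>6d>2dp/(p-2)$. The limit fields are
finitely additive because their covariances are bilinear.

It is also assumed in \cite{P} that $\ka$ is almost everywhere continuous and has
bounded support, and that the sets $\Gamma_\la$ satisfy some topological
conditions. We do not need these assumptions.

Two formulas in \cite{P} should be read as in their proofs. The covariance in
Theorem 2.3 there is an integral over $\Gamma$, not $\R^d$. The variance limit in
Theorem 2.2 there is stated for $q>p/(p-2)$, but its proof (see Lemma 5.2 there)
uses $q>dp/(p-2)$, and it is this version that Theorem \ref{thpo} includes. We do
not consider the law of large numbers in \cite{P}, which is a separate result.

\section{Local convergence: the objective method}
\label{secobj}

From now on we assume the hypotheses of Theorem \ref{thpo} and fix $f\in\F$.
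Constants $C$ may change from line to line, but do not depend on $\la$, on the
sample size, or on spatial variables.

Whether an integer $r$ has the property in Definition \ref{rad} depends only on
$\X\cap B_r$. This gives the \emph{stopping property}: for finite
$\X,\X'\subset S\times\MM$,
\begin{equation}
\label{stop}
\begin{gathered}
\mbox{if $\X$ and $\X'$ agree within distance $\la^{-1/d}\rho_\la(x,t;\X)$ of $x$, then}\\
\xi_\la(x,t;\X',\cdot)=\xi_\la(x,t;\X,\cdot)\quad\mbox{and}\quad
\rho_\la(x,t;\X')=\rho_\la(x,t;\X).
\end{gathered}
\end{equation}

For $\la\ge3$, partition $\R^d$ into a grid of cubes of side
$\la^{-1/d}\log\la$, called \emph{blocks}. Let $b_\la(x)$ be $\la^{1/d}$ times
the distance from $x$ to the union of their boundaries. In this section and the
next, we always write
\[
y:=x+\la^{-1/d}z .
\]
Call a sequence of values $\la\to\infty$ \emph{regular} if along it, for almost
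every $(x,z)$,
\begin{equation}
\label{reg}
\ka(y)\to\ka(x),\quad f(y)\to f(x),\quad
\one_{\Gamma_\la}(y)\to\one_\Gamma(x),\quad b_\la(x)\to\infty .
\end{equation}
The first three limits hold in $L^1_{\rm loc}(dx\,dz)$, because translation is
continuous in $L^1_{\rm loc}$ and $\Gamma_\la\uparrow\Gamma$. The last holds
locally in measure, because $\{b_\la\le K\}$ occupies a fraction at most
$2dK/\log\la$ of each block. Hence every sequence tending to infinity has a
regular subsequence, and it suffices to prove limit statements along regular
sequences.

Second moment calculations involve the four marked points $(x_i,t_i)$ and
configurations $\Y_i$ in the following table. The last column, in which
$a=\ka(x)$, shows their homogeneous counterparts, so that
$\zeta_i=\xi^{x,t_i}(\Z_i,\R^d)$ in \eqref{zeta}.
\[
\begin{array}{c|ccc}
i&(x_i,t_i)&\Y_i&\Z_i\\ \hline
1&(x,T)&\Po_\la&\HH_a\\
2&(x,T)&\Po_\la^{y,T'}&\HH_a^{z,T'}\\
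3&(y,T')&\Po_\la&\HH_a-z\\
4&(y,T')&\Po_\la^{x,T}&\HH_a^{0,T}-z
\end{array}
\]

\begin{lemm}
\label{local}
Let $\la\to\infty$ along a regular sequence. For almost every $(x,z)$ with
$a:=\ka(x)>0$, the processes $\Po_\la$ and $\HH_a$ can be coupled so that almost
surely, for $1\le i\le4$,
\[
\limsup\rho_\la(x_i,t_i;\Y_i)<\infty,\qquad
\langle f,\xi_\la(x_i,t_i;\Y_i,\cdot)\rangle\to\one_\Gamma(x)f(x)\zeta_i .
\]
\end{lemm}

\begin{proof}
The assertions below hold almost surely, for almost every $(x,z)$ with
$\ka(x)>0$. Fix $i$. The pair $(t_i,\Z_i)$ has the law of $(T,\HH_a)$ or of
$(T,\HH_a^{\pm z,T'})$. So by (H) there is a random integer $r$ such that
$R(v,t_i;\Z_i)\le r$ for all $v$ near $x$. Enlarge $r$ so that $\Z_i\cap B_r$ is
nonempty, and define finite measures
\[
\eta_v:=\xi^{v,t_i}(\Z_i\cap B_r,\cdot).
\]
Then $\eta_x(\R^d)=\zeta_i$. Moreover, for $A=\R^d$ and for $A=B_K$ with $K$
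large,
\begin{equation}
\label{cont}
\eta_v(A)\to\eta_x(A)\quad\mbox{as }v\to x .
\end{equation}
This is trivial if $\xi$ is translation invariant. Otherwise it follows from (C)
and Fubini's theorem, since for each of the countably many values of $r$, the
locations of the points of $\HH_a\cap B_r$ have a joint density given their
number.

Let $\Pi$ be a Poisson process on $\R^d\times\MM\times[0,\sup\ka]$ with intensity
$dw\,\mu_\MM(dt)\,ds$, and realize
\begin{align*}
\HH_a&=\{(w,t):(w,t,s)\in\Pi,\ s\le a\},\\
\Po_\la&=\{(x+\la^{-1/d}w,t):(w,t,s)\in\Pi,\ s\le\ka(x+\la^{-1/d}w)\}.
\end{align*}
By \eqref{reg}, $\ka(x+\la^{-1/d}w)\to a$ for almost every $w$. Every point of
$\Pi$ has such a $w$ and has $s\ne a$, so for large $\la$ it is used in both
processes or in neither. Only finitely many points of $\Pi$ lie over any ball.
Hence, for large $\la$, the set $\la^{1/d}(\Y_i-x_i)$ agrees with $\Z_i$ on
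$B_r$. Since $x_i\to x$, it follows that eventually
$\rho_\la(x_i,t_i;\Y_i)\le r$ and
\[
\langle f,\xi_\la(x_i,t_i;\Y_i,\cdot)\rangle
=\one_{\Gamma_\la}(x_i)\int f(x_i+\la^{-1/d}w)\,\eta_{x_i}(dw).
\]
The indicator tends to $\one_\Gamma(x)$, and $\eta_{x_i}(\R^d)\to\zeta_i$ by
\eqref{cont}. In the point mass case the integral is $f(x_i)\eta_{x_i}(\R^d)$,
and \eqref{reg} completes the proof. Otherwise we may assume that $f$ is
continuous at $x$. Splitting the integral at $B_K$ and using \eqref{cont}, we get
\[
\limsup\int|f(x_i+\la^{-1/d}w)-f(x)|\,\eta_{x_i}(dw)
\le2\,\eta_x(\R^d\setminus B_K)\sup|f|,
\]
and the right side tends to zero as $K\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thpo}}

By a \emph{score} we mean a measurable real function $g_\la(x,t;\X)$ that depends
on $(t,\X)$ only through $\xi_\la(x,t;\X,\cdot)$ and $\rho_\la(x,t;\X)$, and
satisfies
\[
|g_\la(x,t;\X)|\le C\big(1+\xi_\la(x,t;\X,\R^d)\big).
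\]
Examples are $\langle f,\xi_\la\rangle$ and the constant $1$. For a score $g$ we
write
\[
\Sigma_\la(g):=\sum_{(x,t)\in\Po_\la}g_\la(x,t;\Po_\la),\qquad
g_i:=g_\la(x_i,t_i;\Y_i).
\]
Set $\beta:=q(1-2/p)$, so that $\beta>d$.

\begin{lemm}
\label{cov}
Let $g,h$ be scores, and let $\la\to\infty$ along a regular sequence. Suppose that
for almost every $(x,z)$ with $\ka(x)>0$, in the coupling of Lemma \ref{local},
$g_i\to g_i^\infty$ and $h_i\to h_i^\infty$ almost surely for $1\le i\le4$. Then
$\la^{-1}\Cov(\Sigma_\la(g),\Sigma_\la(h))$ converges to
\[
\int\Big(\E[g_1^\infty h_1^\infty]
+\ka(x)\int\big(\E[g_2^\infty h_4^\infty]-\E g_1^\infty\,\E h_3^\infty\big)\,dz
\Big)\ka(x)\,dx,
\]
and these integrals converge absolutely.
\end{lemm}

\begin{proof}
By (P), all the $g_i$ and $h_i$ are bounded in $L^p$, uniformly over $\la$ and
$x,y\in S$. The Mecke formula \cite[Theorem 4.4]{LP} states that for a Poisson
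process $\Po$ with finite intensity measure $\Lambda$, and $\Phi\ge0$,
\[
\E\sum\Phi(u_1,\dots,u_k;\Po)
=\int\E\Phi(u_1,\dots,u_k;\Po\cup\{u_1,\dots,u_k\})\,d\Lambda^k,
\]
where the sum is over $k$-tuples of distinct points of $\Po$. Apply it with
$k=1,2$, first to absolute values to check integrability, and change variables
from $y$ to $z$. This gives
\begin{equation}
\label{mecke}
\begin{split}
\la^{-1}\Cov(\Sigma_\la(g),\Sigma_\la(h))
={}&\int\E[g_1h_1]\,\ka(x)\,dx\\
&+\iint\big(\E[g_2h_4]-\E g_1\,\E h_3\big)\ka(x)\ka(y)\,dz\,dx .
\end{split}
\end{equation}
As $p>2$, the variables inside the expectations are uniformly integrable. So both
integrands converge almost everywhere to the asserted limits. The first is at most
$C\ka(x)$ in absolute value, and it remains to dominate the second.

For $x,y\in S$ let
\[
I:=\one\{\rho_\la(x,T;\Po_\la)<|z|/2\},\qquad
J:=\one\{\rho_\la(y,T';\Po_\la)<|z|/2\}.
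\]
By \eqref{stop}, $g_2I=g_1I$, and this variable is determined by $T$ and the points
of $\Po_\la$ in the open ball of radius $|x-y|/2$ about $x$. Likewise $h_4J=h_3J$
is determined by $T'$ and the points in the corresponding ball about $y$. The balls
are disjoint, so
\[
\E[g_2h_4IJ]=\E[g_1I]\,\E[h_3J].
\]
By H\"older's inequality, deleting $I$ and $J$ changes each side by at most
$C\,P[IJ=0]^{1-2/p}$. The tail bound in (P) therefore yields
\[
\big|\E[g_2h_4]-\E g_1\,\E h_3\big|\le C(1+|z|)^{-\beta}.
\]
Thus the second integrand in \eqref{mecke} is dominated by the integrable function
$C\ka(x)(1+|z|)^{-\beta}$.
\end{proof}

Let $N_\la=\Sigma_\la(1)$ be the number of points of $\Po_\la$. Including it in the
central limit theorem takes no extra work.

\begin{lemm}
\label{joint}
As $\la\to\infty$, the covariance matrix of
$\la^{-1/2}(\langle f,\bar\mu_\la\rangle,N_\la-\la)$ tends to
\[
\begin{pmatrix}\sigma(f,f)&\alpha(f)\\ \alpha(f)&1\end{pmatrix},
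\]
and this vector converges in distribution to the centred normal law with that
covariance matrix.
\end{lemm}

\begin{proof}
We work along a regular sequence. Take $g=\langle f,\xi_\la\rangle$ in Lemma
\ref{cov}, so that $g_i^\infty=\one_\Gamma(x)f(x)\zeta_i$ by Lemma \ref{local}. The
choice $h=g$ gives the limit $\sigma(f,f)$, and the choice $h=1$ gives $\alpha(f)$.
Since $\Var N_\la=\la$, the covariance matrix converges as stated.

Now let $g=c_1\langle f,\xi_\la\rangle+c_2$ for constants $c_1,c_2$, and let
$s^2:=\lim\la^{-1}\Var\Sigma_\la(g)$. By the Cram\'er--Wold device it suffices to
show that
\begin{equation}
\label{clt}
\la^{-1/2}\big(\Sigma_\la(g)-\E\Sigma_\la(g)\big)\tod\mathcal N(0,s^2).
\end{equation}
Consider the truncated score
\[
\tilde g_\la:=g_\la\,\one\{\rho_\la<b_\la(x),\ |g_\la|\le\log\la\}.
\]
In the coupling of Lemma \ref{local}, the four radii and the four values $g_i$ are
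eventually bounded, while $b_\la(x_i)\ge b_\la(x)-|z|\to\infty$. Hence
$g_i-\tilde g_i=0$ eventually. Lemma \ref{cov}, with both scores equal to
$g-\tilde g$, gives
\[
\la^{-1}\Var\big(\Sigma_\la(g)-\Sigma_\la(\tilde g)\big)\to0 .
\]
So $\la^{-1}\Var\Sigma_\la(\tilde g)\to s^2$, and we need only prove \eqref{clt}
for $\tilde g$.

If $x$ lies in the block $Q$, then
$\tilde g_\la(x,t;\Po_\la)=\tilde g_\la(x,t;\Po_\la\cap Q)$. Indeed, \eqref{stop}
applies if either of the two radii is less than $b_\la(x)$, and otherwise both sides
vanish. Therefore the contributions $Y_Q$ of the different blocks to
$\Sigma_\la(\tilde g)$ are independent. Also $|Y_Q|\le N(Q)\log\la$, where $N(Q)$ is
the number of points in $Q$. This is a Poisson variable with mean
$m_Q\le C(\log\la)^d$, and $\sum_Qm_Q=\la$. Thus
\[
\sum_Q\E|Y_Q-\E Y_Q|^3\le8(\log\la)^3\sum_Q(m_Q^3+3m_Q^2+m_Q)
\le C\la(\log\la)^{2d+3},
\]
which is $o(\la^{3/2})$. Now \eqref{clt} follows from Lyapunov's theorem, or from
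Chebyshev's inequality if $s=0$. (If $S$ is unbounded, first discard all but
finitely many blocks, with total variance at most $1$.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{thpo}]
Absolute convergence follows from Lemma \ref{cov}, applied as above with $f=1$.
Lemma \ref{joint} gives the variance limit and the one-dimensional limit laws. Since
$\F$ is a vector space, $\langle f,\bar\mu_\la\rangle$ is linear in $f$ and $\sigma$
is bilinear, the Cram\'er--Wold device gives the rest.
\end{proof}

\section{Extension to the binomial case}

The first lemma has nothing to do with geometry. We write $\|\cdot\|_2$ for the
$L^2$ norm.

\begin{lemm}
\label{cond}
For each $n$, let $(F_{n,m})_{m\ge0}$ be random variables, and let $M_n$ be a
nonnegative integer-valued random variable independent of them. Put
\[
Z_n:=n^{-1/2}F_{n,M_n},\qquad W_n:=n^{-1/2}(M_n-n),\qquad Y_n:=n^{-1/2}F_{n,n}.
\]
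Suppose, as $n\to\infty$ (possibly along a subsequence), that
\begin{itemize}
\item[\rm(i)] $(Z_n,W_n)\tod(Z,W)$ and $\|Z_n\|_2\to\|Z\|_2<\infty$, where $W$ is
normal with variance $1$ and is independent of $Z$;
\item[\rm(ii)] $\|F_{n,m+1}-F_{n,m}\|_2\le C$ whenever $|m-n|\le\sqrt n$ and $n$ is
large.
\end{itemize}
Then $Y_n\tod Z$ and $\|Y_n\|_2\to\|Z\|_2$.
\end{lemm}

\begin{proof}
Fix $\eps\in(0,1)$ and let $A_n:=\{|W_n|\le\eps\}$, so that
$P[A_n]\to P[|W|\le\eps]>0$. By (i), the variables $Z_n^2$ are uniformly integrable.
Since $Z$ and $W$ are independent, it follows that for real $\theta$,
\[
\E[e^{i\theta Z_n}\mid A_n]\to\E e^{i\theta Z},\qquad
\E[Z_n^2\mid A_n]\to\E[Z^2].
\]
Conditioning on $A_n$ does not change the law of $Y_n$, which is independent of
$M_n$. By (ii) and the triangle inequality,
$\|F_{n,m}-F_{n,n}\|_2\le C\eps\sqrt n$ for $|m-n|\le\eps\sqrt n$. Using the
independence of $M_n$ again, we obtain
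\[
\E[(Y_n-Z_n)^2\mid A_n]\le C^2\eps^2 .
\]
Consequently
\[
\limsup_n\big|\E e^{i\theta Y_n}-\E e^{i\theta Z}\big|\le C|\theta|\eps,\qquad
\limsup_n\big|\,\|Y_n\|_2-\|Z\|_2\big|\le C\eps .
\]
Let $\eps\downarrow0$.
\end{proof}

The next lemma supplies hypothesis (ii). It is the only place where (B) is used.

\begin{lemm}
\label{incr}
Under the hypotheses of Theorem \ref{thbi},
$\|\langle f,\nu_{\la,m+1}-\nu_{\la,m}\rangle\|_2\le C$ whenever $\la$ is large and
$|m-\la|\le\eps_0\la/2$.
\end{lemm}

\begin{proof}
With $g_\la=\langle f,\xi_\la\rangle$, the increment equals
\[
g_\la(U_{m+1};\X_m)+\sum_{j=1}^m\Delta_j,\qquad
\Delta_j:=g_\la(U_j;\X_{m+1})-g_\la(U_j;\X_m).
\]
The first term is bounded in $L^2$ by (B). Let $\G$ be the $\sigma$-field generated
by the locations $X_1,X_2,X_{m+1}$. The points $U_3,\dots,U_m$ form an independent
copy of $\X_{m-2}$, so (B) applies conditionally on $\G$, with $x=X_1$ and with
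$\A=\{X_2\}$ or $\A=\{X_2,X_{m+1}\}$. In particular
$\E[|\Delta_1|^p\mid\G]\le C$. By \eqref{stop}, $\Delta_1=0$ unless
$\rho_\la(U_1;\X_m)\ge\la^{1/d}|X_1-X_{m+1}|$. H\"older's inequality, the tail bound
in (B) and symmetry now give, for $j=1,2$,
\[
\E[\Delta_j^2\mid\G]\le C\psi_j^2,\qquad
\psi_j:=\big(1+\la^{1/d}|X_j-X_{m+1}|\big)^{-\beta/2}\le1 .
\]
Given $X_{m+1}$, the variables $\psi_1$ and $\psi_2$ are independent. Their
conditional means are at most $C/\la$, because $\ka$ is bounded and now $\beta/2>d$.
Hence $\E[\Delta_1^2]\le C/\la$, and by the conditional Cauchy--Schwarz inequality,
$\E|\Delta_1\Delta_2|\le C\,\E[\psi_1\psi_2]\le C/\la^2$. By exchangeability,
\[
\E\Big[\Big(\sum_{j=1}^m\Delta_j\Big)^2\Big]
=m\,\E[\Delta_1^2]+m(m-1)\,\E[\Delta_1\Delta_2]\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thbi}]
Write $\la=\la(n)$ and $\alpha=\alpha(f)$. It suffices to argue along subsequences
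on which $n^{-1/2}(\la-n)$ has a finite limit $c$. Let $M_n$ be Poisson with mean
$\la$ and independent of $(U_i)$, so that we may take $\Po_\la=\X_{M_n}$ and
$N_\la=M_n$. Set
\[
F_{n,m}:=\langle f,\nu_{\la,m}\rangle-\E\langle f,\mu_\la\rangle-\alpha\,(m-\la).
\]
Then $F_{n,M_n}=\langle f,\bar\mu_\la\rangle-\alpha\,(N_\la-\la)$. By Lemma
\ref{joint}, the pair $(Z_n,W_n)$ of Lemma \ref{cond} converges in distribution,
together with its second moments, to a Gaussian pair $(Z,W)$ with
\[
Z\sim\mathcal N(0,\sigma(f,f)-\alpha^2),\qquad W\sim\mathcal N(c,1),\qquad
\Cov(Z,W)=\alpha-\alpha=0 .
\]
So hypothesis (i) of Lemma \ref{cond} holds, and (ii) holds by Lemma \ref{incr}.
Therefore $n^{-1/2}F_{n,n}\tod Z$, with convergence of second moments, and hence
$n^{-1/2}\E F_{n,n}\to0$. Since
$F_{n,n}-\E F_{n,n}=\langle f,\bar\nu_{\la,n}\rangle$, we conclude that
\[
n^{-1}\Var\langle f,\nu_{\la,n}\rangle\to\sigma(f,f)-\alpha^2,\qquad
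n^{-1/2}\langle f,\bar\nu_{\la,n}\rangle\tod Z .
\]
Neither limit depends on $c$. As $\alpha(\cdot)$ is linear, the Cram\'er--Wold device
again gives the finite-dimensional distributions.
\end{proof}

\section{An application}

We illustrate the weaker hypotheses with the germ-grain volume measure of
\cite[Section 7.2]{P}. Here the marks are compact sets $t\subset\R^d$, and
$|t|:=\max_{w\in t}|w|$. Assign each point of $\bigcup_{(x,t)\in\X}(x+t)$ to the
nearest germ $x$ whose grain $x+t$ covers it, breaking ties lexicographically. Let
$\xi(x,t;\X,\cdot)$ be Lebesgue measure on the set assigned to $x$, and take
$\Gamma_\la=\R^d$. Then $\la^{-1}\nu_{\la,n}$ is Lebesgue measure on
$\bigcup_{i\le n}(X_i+\la^{-1/d}T_i)$.

This $\xi$ is translation invariant. In every configuration, its total mass is at most
the volume of $t$ and its radius of stabilization is at most $2|t|+1$. So Theorems
\ref{thpo} and \ref{thbi} apply whenever the volume of $T$ has a finite $p$th moment
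and $P[|T|>s]=O(s^{-q})$, with $p>2$ and $q>2dp/(p-2)$. For example, it is enough that
$\E|T|^\gamma<\infty$ for some $\gamma>4d$: take $p=\gamma/d$ and $q=\gamma$. The
corresponding result in \cite{P} requires a tail exponent greater than $150d$. We make
no claim that our condition is the best possible for this model.

\end{document}
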